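\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Generalized Morse potential: a unitary satellite algebra and the maximality of its multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known $so(2,2)$ satellite algebra of the generalized Morse potential (GMP) acts non-unitarily, and its generators lead out of the bound states. For all real values of the GMP parameters, we construct an algebra $so(4,2)\supset so(2,2)$ of first-order differential operators that closes on bound states and exponentiates to a unitary group representation. Its multiplets are labelled by the range parameter and by the two boundary exponents of the wave function modulo $1/2$. We then prove that these multiplets cannot be enlarged. Any differential operator coupling each state to a bounded number of others conserves the same three labels above some vibrational level, whatever its order, its coefficients and its auxiliary variables. Finally, we obtain the sharp lower bound on the degree of a polynomial ladder operator joining two different multiplets.
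\end{abstract}

\section{Introduction}

The factorization method~\cite{infeld}, potential algebras~\cite{alhassid} and supersymmetric quantum mechanics~\cite{gendenshtein} all relate wave functions that belong to different potentials and share the same energy. Del Sol Mesa, Quesne and Smirnov~\cite{dqs} found an algebra of another kind for the generalized Morse potential (GMP) of Deng and Fan~\cite{deng},
\begin{equation}
 V(r)=D\left(1-\frac{b}{e^{ar}-1}\right)^2 \qquad 0<r<\infty \qquad D,a,b>0.
\end{equation}
Its generators are first-order operators closing $so(2,2)$. They act on extended wave functions $\Psi(r)\chi(u)$, where $u$ denotes some auxiliary variables. They change both the potential and the energy, and they conserve $Db^2/a^2$.

Such \emph{satellite algebras} were afterwards obtained for all type E factorizations~\cite{dq} and, in an $so(2,1)$ form, for the Natanzon potentials~\cite{codriansky}. Behind them lie the contiguity operators of the Gauss equation, which generate $sl(4,\C)$, as shown by Miller~\cite{miller}. For Jacobi polynomials with integer parameters, these operators give a unitary representation of $su(2,2)\simeq so(4,2)$~\cite{celeghini}. Generic GMP parameters, however, are not of this kind.

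Two problems therefore remain. First, the representations found in~\cite{dqs,dq} are non-unitary. This is more than a matter of normalization: as we shall see, the generators always lead out of the set of bound states. Second, these constructions do not tell us whether other operators could reach further satellite potentials.

The purpose of this paper is to solve both problems. A bound state behaves as $r^l$ at the origin and as $e^{-a\alpha r}$ at infinity. Let us call \emph{class} a set of all bound states for which
\begin{equation}
 a \qquad 2\alpha \bmod 1 \qquad 2l \bmod 1 \label{eq:labels}
\end{equation}
take given values. We show that every class, for arbitrary real parameters, is a multiplet of a unitary $so(4,2)$ algebra of first-order operators, with an $so(2,2)$ subalgebra conserving $Db^2/a^2$ (theorem~\ref{th:exist}). Conversely, every differential operator that couples each state to boundedly many others conserves the quantities~(\ref{eq:labels}) above some vibrational level (theorem~\ref{th:max}).

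The converse should be compared with the classical fact that rationally equivalent hypergeometric equations have exponents differing by integers. That fact concerns operators acting on all solutions. A related result for orthogonal polynomials~\cite{petronilho} concerns relations holding in every degree between two fixed families. Here the operator has arbitrary coefficients, the relation is assumed for a single bound state, and nothing is assumed about the parameters of the states involved.

The tools are borrowed. The weighted harmonic polynomials used below are those of Dunkl for two commuting reflections~\cite{dunkl}, and the generators are modelled on the usual conformal ones. Splitting a linear relation according to simple differential modules is standard in differential algebra~\cite{kolchin}. The use of ultrapowers to obtain uniform bounds follows~\cite{dries}.

Section~2 fixes the notation. In section~3 the bound states are identified with weighted spherical harmonics, and in section~4 the algebra is constructed. Section~5 proves the maximality of its multiplets, and section~6 deals with operators joining different classes. Section~7 contains some final comments. Three lemmas on the Schr\"odinger equation are proved in the appendix.

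\section{Bound states of the generalized Morse potential}

We set $\hbar$ and twice the reduced mass equal to one, denote $d/dr$ by a prime, and put $z=e^{-ar}$ and $y=z/(1-z)$. The Schr\"odinger equation at energy $E<D$ reads
\begin{equation}
 f''=Qf \qquad Q=a^2\left[\alpha^2-(\beta^2-\alpha^2)y+l(l-1)y(1+y)\right] \label{eq:schr}
\end{equation}
where $\alpha,\beta>0$ and $l>1$ are defined by
\begin{equation}
 a^2\alpha^2=D-E \qquad a^2(\beta^2-\alpha^2)=Db(b+2) \qquad a^2\,l(l-1)=Db^2. \label{eq:par}
\end{equation}
In the variable $z$, it is a Riemann equation with exponents $\pm\alpha$ at $0$, $l$ and $1-l$ at $1$, and $\pm\beta$ at $\infty$. Written in terms of Jacobi polynomials, its unnormalized bound states~\cite{dqs,deng} are
\begin{equation}
 \Psi=z^\alpha(1-z)^l\,P_n^{(2\alpha,2l-1)}(1-2z) \qquad \beta=\alpha+l+n \qquad n=0,1,2,\ldots. \label{eq:psi}
\end{equation}

Conversely, choose any $a>0$, $\alpha>0$, $l>1$ and $n$. Then $\beta^2-\alpha^2>l(l-1)$, so that eq.~(\ref{eq:par}) determines positive values of $D$ and $b$. The bound states of all GMP's are thus labelled by $(a,n,\alpha,l)$. A class consists of the states with a given $a$ and
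\begin{equation}
 \alpha=\alpha_0+\tfrac12 j_1 \qquad l=l_0+\tfrac12 j_2 \qquad n,j_1,j_2=0,1,2,\ldots \label{eq:class}
\end{equation}
where $0<\alpha_0\le\frac12$ and $1<l_0\le\frac32$. The \emph{distance} between two states is $|n-\tilde n|+|\alpha-\tilde\alpha|+|l-\tilde l|$.

The generators $M^\pm$ and $G^\pm$ of~\cite{dqs} keep $l$ fixed, and send $(n,\alpha)$ to $(n,\alpha\pm\frac12)$ and $(n\mp1,\alpha\pm\frac12)$, respectively. On the unnormalized functions of section~4 of that paper, the coefficient of $G^-$ is $-2\alpha$, which never vanishes on a bound state. Some power of $G^-$ therefore turns any bound state into a nonzero function with $\alpha\le0$, and this is not square integrable. To stop the ladder at an arbitrary real $\alpha_0$, we shall replace the auxiliary exponentials by spherical harmonics.

\section{Connection with a weighted Laplace operator}

Let us fix a class~(\ref{eq:class}) and put $\gamma=2\alpha_0+2l_0$. In $\mathbb{R}^6$ we define
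\begin{equation}
 R_1^2=x_1^2+x_2^2+x_5^2 \qquad R_2^2=x_3^2+x_4^2+x_6^2 \qquad R^2=R_1^2+R_2^2
\end{equation}
the locally integrable weight $\omega=|x_5|^{4\alpha_0-1}|x_6|^{4l_0-3}$, and the operator
\begin{equation}
 \Delta=\omega^{-1}\sum_{\lambda=1}^6\partial_\lambda\,\omega\,\partial_\lambda
 =\sum_{\lambda=1}^6\partial_\lambda^2+\frac{4\alpha_0-1}{x_5}\,\partial_5+\frac{4l_0-3}{x_6}\,\partial_6 .
\end{equation}
The latter acts on the space $\mathcal P$ of polynomials that are even in $x_5$ and in $x_6$. Let $\mathcal P_s$ be the homogeneous part of degree $s$, and $\mathcal H_s$ the kernel of $\Delta$ in $\mathcal P_s$.

For $Y\in\mathcal H_s$ one finds
\begin{equation}
 \Delta(R^{2k}Y)=4k(k+s+\gamma)R^{2k-2}Y. \label{eq:radial}
\end{equation}
By induction on $s$, $\Delta$ maps $R^2\mathcal P_{s-2}$ bijectively onto $\mathcal P_{s-2}$, and $\mathcal P_s=\mathcal H_s\oplus R^2\mathcal P_{s-2}$. Green's formula for the unit ball shows that the spaces $\mathcal H_s$ are mutually orthogonal on the sphere $R=1$ with weight $\omega$. The hyperplanes $x_\lambda=0$ ($\lambda=5,6$) do not contribute to it, since $\omega\,\partial_\lambda Y$ vanishes there.

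From now on, the indices $\mu,\nu$ run from 1 to 4. Since $\Delta(x_\mu Y)=2\partial_\mu Y$, eq.~(\ref{eq:radial}) gives
\begin{equation}
 \partial_\mu Y\in\mathcal H_{s-1} \qquad Y_\mu\equiv2(s+\gamma)x_\mu Y-R^2\partial_\mu Y\in\mathcal H_{s+1}.
\end{equation}
On the sphere we thus have the orthogonal decomposition
\begin{equation}
 2(s+\gamma)\,x_\mu Y=Y_\mu+\partial_\mu Y. \label{eq:split}
\end{equation}

The same statements hold for the two triples $(x_1,x_2,x_5)$ and $(x_3,x_4,x_6)$ separately, with $\gamma$ replaced by $2\alpha_0$ and $2l_0-1$, respectively. Hence $\mathcal P$ is the direct sum of the spaces $\C[R_1^2,R_2^2]\,h_1h_2$, where $h_1$, $h_2$ run over bases of homogeneous harmonic polynomials in the two triples. Let their degrees be $j_1$, $j_2$, and define $\alpha$, $l$ by eq.~(\ref{eq:class}). Then $\Delta$ multiplies $R_1^{2k}R_2^{2m}h_1h_2$ by
\[
 4k(k+2\alpha)R_1^{-2}+4m(m+2l-1)R_2^{-2}.
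\]
It follows that $\mathcal H_s$ is spanned by the polynomials
\begin{equation}
 Y=h_1h_2\sum_{k=0}^n(-1)^k\binom{n+2\alpha}{n-k}\binom{n+2l-1}{k}R_1^{2k}R_2^{2n-2k} \label{eq:Y}
\end{equation}
with $2n+j_1+j_2=s$.

On the sphere, let us use as coordinates $r$, defined by $R_1^2=z=e^{-ar}$, and the unit vectors $u_1=(x_1,x_2,x_5)/R_1$ and $u_2=(x_3,x_4,x_6)/R_2$. The sum in eq.~(\ref{eq:Y}) is then $P_n^{(2\alpha,2l-1)}(1-2z)$. Denoting by $\Phi=z^{\alpha_0}(1-z)^{l_0}$ the state with $n=j_1=j_2=0$, we obtain
\begin{equation}
 \Phi\,Y=\Psi(r)\,h_1(u_1)\,h_2(u_2) \qquad s+\gamma=2\beta. \label{eq:ident}
\end{equation}
The radial parts of these harmonics are therefore exactly the bound states of the class.

\section{Unitary satellite algebra of the generalized Morse potential}

Let us introduce a further auxiliary variable $\tau$, and let $W$ be the span of the extended wave functions
\begin{equation}
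 \Xi[Y]=e^{i(s+\gamma)\tau}\,\Phi\,Y|_{R=1} \qquad Y\in\mathcal H_s .
\end{equation}
By eq.~(\ref{eq:ident}), $W$ is spanned by products $\Psi\chi$ with $\chi=e^{2i\beta\tau}h_1(u_1)h_2(u_2)$. The vector fields $\nabla_\mu=\partial_\mu-x_\mu\sum_\lambda x_\lambda\partial_\lambda$ are tangent to the sphere. Hence
\begin{equation}
\begin{gathered}
 H=-i\partial_\tau \qquad L_{\mu\nu}=\Phi\,(x_\mu\partial_\nu-x_\nu\partial_\mu)\,\Phi^{-1}\\
 A^\pm_\mu=\Phi\,e^{\pm i\tau}\left[\mp\nabla_\mu+x_\mu(H\pm\gamma)\right]\Phi^{-1}
\end{gathered} \label{eq:gen}
\end{equation}
are fifteen first-order differential operators in $r$, $\tau$, $u_1$, $u_2$.

The rotations commute with $\Delta$, and Euler's identity gives
\begin{equation}
 A^-_\mu\,\Xi[Y]=\Xi[\partial_\mu Y] \qquad A^+_\mu\,\Xi[Y]=\Xi[Y_\mu]. \label{eq:action}
\end{equation}
So $W$ is invariant. By the three-variable form of eq.~(\ref{eq:split}), $A^\pm_1$ and $A^\pm_2$ change $j_1$ by one unit at fixed $j_2$, while $A^\pm_3$ and $A^\pm_4$ change $j_2$ by one unit at fixed $j_1$.

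For $Y\in\mathcal H_s$ and $\tilde Y\in\mathcal H_{\tilde s}$, we define the scalar product
\begin{equation}
 (\Xi[\tilde Y],\Xi[Y])=(s+\gamma)\langle\tilde Y,Y\rangle \qquad
 \langle\tilde Y,Y\rangle=\int_{R=1}\overline{\tilde Y}\,Y\,\omega\,dS. \label{eq:product}
\end{equation}
When $\tilde s=s+1$, applying eq.~(\ref{eq:split}) to $Y$ and to $\tilde Y$ gives
\[
 (\tilde s+\gamma)\langle\tilde Y,Y_\mu\rangle=2(s+\gamma)(\tilde s+\gamma)\langle\tilde Y,x_\mu Y\rangle=(s+\gamma)\langle\partial_\mu\tilde Y,Y\rangle .
\]
Thus $A^+_\mu$ and $A^-_\mu$ are mutually adjoint. Clearly $H$ is symmetric and $L_{\mu\nu}$ is skew-symmetric.

From eq.~(\ref{eq:action}) we get
\begin{equation}
 [H,A^\pm_\mu]=\pm A^\pm_\mu \qquad [A^-_\mu,A^+_\nu]=2\delta_{\mu\nu}H-2L_{\mu\nu} \qquad [A^-_\mu,A^-_\nu]=0 \label{eq:comm}
\end{equation}
and $[A^+_\mu,A^+_\nu]=0$ by taking adjoints. The $L_{\mu\nu}$ generate $so(4)$, under which $H$ is a scalar and the $A^\pm_\mu$ are vectors. The skew-symmetric operators $iH$, $L_{\mu\nu}$, $A^+_\mu-A^-_\mu$ and $i(A^+_\mu+A^-_\mu)$ therefore span $so(4,2)$. Restricting the indices to $1,2$ gives an $so(2,2)$ subalgebra, which conserves $l$ and hence $Db^2/a^2$.

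The operators $H$, $L_{12}$ and $L_{34}$ do not change the bound state. By eq.~(\ref{eq:comm}), the other rotations change both $j_1$ and $j_2$ by one unit at fixed $s$. Each operator~(\ref{eq:gen}) thus couples a bound state to at most four bound states.

Nelson's theorem~\cite{nelson} states that a Lie algebra of skew-symmetric operators on a dense invariant domain exponentiates to a unitary representation of the simply connected group, provided the sum of the squares of a basis is essentially self-adjoint. Here this sum is
\[
 -H^2+\sum_{\mu<\nu}L_{\mu\nu}^2-2\sum_\mu(A^+_\mu A^-_\mu+A^-_\mu A^+_\mu).
\]
It is symmetric and preserves each finite-dimensional space $\Xi[\mathcal H_s]$. It therefore has a complete set of eigenvectors in $W$, and the theorem applies.

Let us now relate eq.~(\ref{eq:product}) to the physical scalar product. Up to a constant, $\omega\,dS$ is the product of $\Phi^2y\,dr$ and of weighted measures on the spheres of $u_1$ and $u_2$. Let $\langle\tilde\chi,\chi\rangle_0$ be the scalar product defined by these two measures and by the mean over $0\le\tau\le2\pi$. The functions $\chi$ attached to different bound states are orthogonal for it, because they differ in $j_1$, $j_2$ or $s$. Moreover, differentiating eq.~(\ref{eq:schr}) with respect to $\alpha$ at fixed $n$ and $l$, and integrating against $\Psi$, we find $\alpha\int\Psi^2dr=(\beta-\alpha)\int\Psi^2y\,dr$. Up to an overall constant, therefore,
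\begin{equation}
 (\tilde\Psi\tilde\chi,\Psi\chi)=\langle\tilde\chi,\chi\rangle_{\rm aux}\int_0^\infty\tilde\Psi\,\Psi\,dr \qquad
 \langle\tilde\chi,\chi\rangle_{\rm aux}=\frac{\alpha\beta}{\beta-\alpha}\,\langle\tilde\chi,\chi\rangle_0 . \label{eq:phys}
\end{equation}
Since $\chi$ determines $\alpha$ and $\beta$, this is the physical scalar product in $r$ multiplied by a scalar product on the auxiliary functions alone.

It remains to see that the whole class is connected. Let $\Xi_{n,j_1,j_2}$ correspond to $h_1=(x_1+ix_2)^{j_1}$ and $h_2=(x_3+ix_4)^{j_2}$. The Jacobi polynomials satisfy~\cite[\S18.9]{dlmf}
\begin{align*}
 2\beta P_n^{(2\alpha,2l-1)}&=(n+2\alpha+2l)P_n^{(2\alpha+1,2l-1)}-(n+2l-1)P_{n-1}^{(2\alpha+1,2l-1)}\\
 &=(n+2\alpha+2l)P_n^{(2\alpha,2l)}+(n+2\alpha)P_{n-1}^{(2\alpha,2l)}.
\end{align*}
Comparison with eq.~(\ref{eq:split}) yields
\begin{equation}
\begin{aligned}
 \tfrac12(A^+_1+iA^+_2)\,\Xi_{n,j_1,j_2}&=(n+2\alpha+2l)\,\Xi_{n,j_1+1,j_2}\\
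 \tfrac12(A^-_1+iA^-_2)\,\Xi_{n,j_1,j_2}&=-(n+2l-1)\,\Xi_{n-1,j_1+1,j_2}\qquad(n\ge1)\\
 \tfrac12(A^+_3+iA^+_4)\,\Xi_{n,j_1,j_2}&=(n+2\alpha+2l)\,\Xi_{n,j_1,j_2+1}.
\end{aligned}
\end{equation}
The first two lines reproduce the action of $M^+$ and $G^+$ in~\cite{dqs}. Given two such functions $\Xi$ and $\tilde\Xi$, suitable products $U$ and $\tilde U$ of these operators send them to nonzero multiples of one function $\Xi_{0,J_1,J_2}$. Then $(\tilde\Xi,\tilde U^\dagger U\,\Xi)\ne0$. The third line is not needed if $l=\tilde l$. We have proved the following result.

\begin{theorem}\label{th:exist}
For every class, the first-order operators~(\ref{eq:gen}) realize $so(4,2)$ on a space spanned by extended bound states of that class. Each of them couples a bound state to at most four bound states. The representation is unitary for the scalar product~(\ref{eq:phys}), and it exponentiates to the universal covering group of $SO_0(4,2)$.

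Any two states of the class are joined by a nonzero matrix element of a product of generators. If they have the same $Db^2/a^2$, the generators may be taken in the $so(2,2)$ subalgebra conserving this quantity.
\end{theorem}

The representation is reducible, since both $1$ and $(2l_0-1)x_5^2-2\alpha_0x_6^2$ give lowest-weight vectors. Irreducibility can be had at the price of second-order generators. Let us replace $\tau$ by $R$, put $z=R_1^2/R^2$, and consider $\mathcal P e^{-R^2/2}\subset L^2(\mathbb{R}^6,\omega\,dx)$. This is a product of four ordinary and two radial oscillator spaces. It carries a unitary irreducible representation of the direct sum of a Heisenberg algebra, generated by the $x_\mu$ and $\partial_\mu$, and of two $su(1,1)$ algebras, generated by $x_\lambda^2$ and the part of $\Delta$ involving $x_\lambda$ ($\lambda=5,6$). After multiplication by $\Phi$, the space is again spanned by the extended states of the class. The generators raise each of $s$, $j_1$, $j_2$ by at most two units, and by adjointness they lower them by at most two.

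\section{Maximality of the multiplets}

We now turn to the converse. Let $I\subset(0,\infty)$ be an open interval, and let $\Omega$ be a connected open set in any finite number of auxiliary variables $u$. An extended bound state will be a product $\Psi(r)\chi(u)$, where $\Psi$ is any function~(\ref{eq:psi}) and $\chi$ is any complex-valued real-analytic function on $\Omega$.

\begin{theorem}\label{th:max}
Let $X$ be a linear differential operator on $I\times\Omega$, of any finite order and with arbitrary coefficients, and let $K\ge1$. There is a number $N=N(X,K)$ with the following property. Suppose that
\begin{equation}
 X(\Psi_0\chi_0)=\sum_{j=1}^k\Psi_j\chi_j \qquad 1\le k\le K \label{eq:rel}
\end{equation}
where the extended bound states on the right are linearly independent. If one of the vibrational quantum numbers $n_0,\ldots,n_k$ is at least $N$, then every $\Psi_j$ belongs to the class of $\Psi_0$, and lies at distance at most $N$ from it.
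\end{theorem}

The range parameters $a_0,\ldots,a_k$ are not assumed equal. Operators acting on the dimensionless variable $ar$, as in~\cite{dqs}, are covered by setting all of them equal to one.

Neither $N$ nor $K$ can be dispensed with. Multiplication by $z^\epsilon$, with any $\epsilon>0$, changes $\alpha$ into $\alpha+\epsilon$. It sends a ground state to a single ground state, and an $n$th level to a combination of at most $n+1$ states.

For the proof we need one definition. Let $T$ be an invertible $2\times2$ matrix of functions meromorphic in the complex $r$ plane, and $v$ a nonzero function meromorphic on $(0,\infty)$. We call $(v,T)$ a \emph{link} from $\Psi$ to $\tilde\Psi$ if the map
\[
 \binom{f}{f'}\longmapsto vT\binom{f}{f'}
\]
sends all solutions of the equation~(\ref{eq:schr}) of $\Psi$ to solutions of that of $\tilde\Psi$, and sends $\Psi$ to $\tilde\Psi$. Since Wronskians are constant, $v^2\det T$ is then a nonzero constant. Our aim is to produce links, to which lemma~\ref{lem:link} of the appendix can be applied.

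Suppose that the theorem fails. For each $m=1,2,\ldots$ we then have a relation~(\ref{eq:rel}), labelled by a superscript $m$, that violates the statement with $N=m$. Passing to a subsequence, we may assume $k$ fixed.

\subsection*{Reduction to elementary coefficients}

No nonempty subsum on the right of eq.~(\ref{eq:rel}) vanishes identically, and the zero set of a nonzero analytic function has measure zero. We can therefore choose $u_0\in\Omega$ so that, for every $m$, none of these subsums vanishes identically in $r$ at $u=u_0$. Setting $u=u_0$ gives
\begin{equation}
 \sum_{\kappa}\xi^m_\kappa\,g_\kappa(r)\left(\frac{d}{dr}\right)^{e_\kappa}\Psi^m_0=\sum_{j=1}^kc^m_j\,\Psi^m_j \qquad r\in I. \label{eq:rel2}
\end{equation}
Here the $\xi^m_\kappa$ and $c^m_j$ are constants, while the finitely many functions $g_\kappa$ and integers $e_\kappa$ do not depend on $m$.

Let us call \emph{monomial} a finite product $e^{cr}\prod_t(1-e^{-\hat a_tr})^{\lambda_t}$, with $c$, $\lambda_t$ real and $\hat a_t>0$. The complex span $\mathcal R$ of the monomials is a ring of analytic functions on $(0,\infty)$. It contains all bound states and their derivatives.

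We regard the equations~(\ref{eq:rel2}), for all $m$ together, as a linear system in the unknowns $g_\kappa$ over the field of fractions of $\mathcal R$. If it had no solution in this field, a finite $\mathcal R$-linear combination of the equations would read $0=g$ with $0\ne g\in\mathcal R$. But $g$ would then vanish on $I$, which is impossible. Clearing denominators in a solution, we obtain
\begin{equation}
 \sum_{\kappa}\xi^m_\kappa\,\hat g_\kappa\left(\frac{d}{dr}\right)^{e_\kappa}\Psi^m_0=h\sum_{j=1}^kc^m_j\,\Psi^m_j \label{eq:rel3}
\end{equation}
where $\hat g_\kappa$ and $h\ne0$ belong to $\mathcal R$ and do not depend on $m$.

\subsection*{Passage to infinite quantum numbers}

We fix a non-principal ultrafilter on the indices $m$, and say that a property holds for almost all $m$ if it holds on a set of the ultrafilter. Consider sequences of meromorphic functions on $(0,\infty)$, identified when they agree for almost all $m$. They form a differential field $\mathcal M$. Its field of constants $\mathbb K$ consists of the sequences of complex numbers, and is algebraically closed. From now on we drop the superscript $m$ and read eq.~(\ref{eq:rel3}) in $\mathcal M$. Each $n_j$ is either an ordinary integer or \emph{infinite}, i.e., larger than every integer. At least one of them is infinite.

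Let $\Gamma\subset\mathbb K$ be the additive group generated by $a_0,\ldots,a_k$ and by the finitely many $\hat a_t$ occurring in the $\hat g_\kappa$ and in $h$. It is free of finite rank. For a basis $\theta_1,\ldots,\theta_e$ of $\Gamma$, put $w_t=e^{-\theta_tr}$. Distinct products of powers of the $w_t$ are eigenfunctions of $d/dr$ with distinct eigenvalues, so the $w_t$ are algebraically independent over $\mathbb K$. Let
\[
 F=\mathbb K(w_1,\ldots,w_e)\subset\mathcal M.
\]
This field does not depend on the basis. For any given $j$, the basis can be chosen so that $a_j=q\theta_1$, where $q$ is an ordinary positive integer. The function $Q_j$ of eq.~(\ref{eq:schr}) then lies in $\mathbb K(w_1)$.

We claim that
\begin{equation}
 p'+p^2=Q_j \quad\text{has no solution } p\in F \text{ if } n_j \text{ is infinite.} \label{eq:noric}
\end{equation}
Suppose that $p$ is a solution. If $e>1$, it has no pole at $w_e=0$, because $d/dr$ does not increase the order of such a pole while squaring doubles it. Its value at $w_e=0$ is then again a solution. Repeating this, we get a solution in $\mathbb K(w_1)$. For almost all $m$, this gives a rational solution whose degree is bounded independently of $m$, contrary to lemma~\ref{lem:ric}.

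Let us call \emph{module} an $F$-subspace of $\mathcal M$ stable under $d/dr$, and \emph{multiplier} a nonzero $v\in\mathcal M$ with $v'/v\in F$. The monomials in the $\hat g_\kappa$ and in $h$ are multipliers. The modules
\[
 \mathcal N_j=F\Psi_j+F\Psi_j'
\]
are simple. Indeed, if $n_j$ is finite, then $\Psi_j'/\Psi_j\in F$ and $\mathcal N_j$ has dimension one. If $n_j$ is infinite, then $\Psi_j'/\Psi_j\notin F$ by~(\ref{eq:noric}), and $\mathcal N_j$ has dimension two. A one-dimensional submodule would be spanned by some $\Psi_j'-p\Psi_j$, and $p$ would contradict~(\ref{eq:noric}). The module $v\mathcal N_j$ is then also simple for every multiplier $v$.

\subsection*{Splitting of the relation}

Expanding the $\hat g_\kappa$ and $h$ into monomials turns eq.~(\ref{eq:rel3}) into a vanishing sum of elements of finitely many simple modules $v\mathcal N_j$.

No three distinct two-dimensional modules among them are isomorphic. Suppose otherwise, and let $v\mathcal N_j$ be one of the three. Under the isomorphisms, $v\Psi_j$ corresponds to generators $vf_1$, $vf_2$, $vf_3$ of the three modules. The $f_t$ all satisfy $f''=Q_jf$, and no two of them are proportional because the modules are distinct. For almost all $m$, each $f_t$ is the product of a monomial, a bound state and a function meromorphic in the plane. It is therefore an eigenvector of the monodromy around $r=0$. With three pairwise non-proportional eigenvectors, this $2\times2$ monodromy matrix is scalar, contrary to lemma~\ref{lem:mono}.

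Now a sum of simple modules is the direct sum of its isotypic components, and two distinct simple modules meet only in zero. Hence the sum of all our modules is the direct sum of the distinct two-dimensional ones and of the sum of the one-dimensional ones.

Choose $j_*$ with $n_{j_*}$ infinite. Let $J\subset\{0,\ldots,k\}$ consist of those $j$ for which $\mathcal N_j=v\mathcal N_{j_*}$ for some multiplier $v$. By what precedes, the terms of eq.~(\ref{eq:rel3}) with $j\in J$ cancel among themselves, and so do the other terms. One of these two groups does not contain the index $0$. That group must be empty, since no nonempty subsum of $\sum_jc_j\Psi_j$ vanishes. As $J$ is not empty, it contains all the indices. In particular, $n_0$ is infinite.

\subsection*{Construction of the links}

For each $j\ge1$ we now have a multiplier $v$ and a matrix $T\in GL_2(F)$ such that $vT$ sends $(\Psi_0,\Psi_0')$ to $(\Psi_j,\Psi_j')$. Differentiating, and using the independence of $\Psi_0$ and $\Psi_0'$ over $F$, we find
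\begin{equation}
 T'+\frac{v'}{v}\,T=\mathcal A_jT-T\mathcal A_0 \qquad \mathcal A_j=\begin{pmatrix}0&1\\Q_j&0\end{pmatrix}. \label{eq:T}
\end{equation}
So $(v,T)$ is a link for almost all $m$, and lemma~\ref{lem:link} gives $a_j=a_0$.

Choose the basis of $\Gamma$ with $a_0=q\theta_1$, and let $\delta=w_t\,\partial/\partial w_t$ with $t\ge2$. This derivation commutes with $d/dr$ and annihilates $\mathcal A_0$ and $\mathcal A_j$. Applying it to eq.~(\ref{eq:T}) shows that the traceless part $S$ of $T^{-1}\delta T$ satisfies $S'=[\mathcal A_0,S]$. Hence $\det S$ is constant, and $S$ has an eigenvalue $c\in\mathbb K$. If $S\ne0$, the kernel of $S-c$ is a line in $F^2$ stable under $d/dr-\mathcal A_0$. Such a line is spanned by a vector $(1,p)$ with $p'+p^2=Q_0$, contrary to~(\ref{eq:noric}).

Thus $S=0$, and $\delta$ annihilates the ratios of the entries of $T$. Absorbing one nonzero entry into $v$, we may assume that $T$ has its entries in $\mathbb K(w_1)$. For almost all $m$, they are rational functions of $e^{-a_0r/q}$ whose degrees are bounded independently of $m$. By lemma~\ref{lem:link}, $\Psi_j$ then lies in the class of $\Psi_0$, at a distance bounded independently of $m$. This holds for every $j$ and contradicts the choice of the relations. Theorem~\ref{th:max} is proved.

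\section{Operators connecting different classes}

For operators with polynomial coefficients, the obstruction can be determined exactly. Let $\Psi$ and $\tilde\Psi$ have the same $a$, with $n\ge2$, and let $P(z)$ and $\tilde P(z)$ be their polynomial factors in eq.~(\ref{eq:psi}). We put $\sigma=z(1-z)$ and denote $d/dz$ by a dot. Let $d(\Psi,\tilde\Psi)$ be the smallest $d$ for which
\begin{equation}
 \tilde P=p_0P+\sigma p_1\dot P \qquad \deg p_0\le d \qquad \deg p_1\le d-1 \label{eq:poly}
\end{equation}
with polynomials $p_0$, $p_1$. The zeros $z_1,\ldots,z_n$ of $P$ are simple and lie in $(0,1)$. So there is always a solution with $\deg p_1\le n-1$, and $d(\Psi,\tilde\Psi)\le\max(n,\tilde n-n)$.

Suppose that eq.~(\ref{eq:poly}) holds with $d\le n-2$. The Jacobi equation for $P$ has the form $\sigma\ddot\varphi+\eta\dot\varphi+\lambda\varphi=0$, where $\eta$ is linear in $z$ and $\lambda$ is constant. For any solution $\varphi$, the function $G=p_0\varphi+\sigma p_1\dot\varphi$ satisfies $\dot G=\hat p_0\varphi+\hat p_1\dot\varphi$, where
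\[
 \hat p_0=\dot p_0-\lambda p_1 \qquad \hat p_1=p_0+\sigma\dot p_1+(\dot\sigma-\eta)p_1 .
\]
Hence $\sigma\ddot G+\tilde\eta\dot G+\tilde\lambda G=U_0\varphi+U_1\dot\varphi$, where $U_0$ is a polynomial and
\[
 U_1=\sigma\hat p_0+\sigma\,d\hat p_1/dz+(\tilde\eta-\eta)\hat p_1+\tilde\lambda\sigma p_1 \qquad \deg U_1\le d+1<n.
\]
Taking $\varphi=P$ shows that $U_1$ vanishes at all the $z_t$. Therefore $U_1=0$, and then $U_0=0$.

The map $\varphi\mapsto G$ thus sends all solutions to solutions. It is also injective. This is clear if $p_1=0$. Otherwise, a solution in its kernel would have the logarithmic derivative $-p_0/(\sigma p_1)$, with fewer than $n$ poles outside $z=0,1$, contrary to lemma~\ref{lem:ric}. Restoring the prefactors in eq.~(\ref{eq:psi}), we get a link with $v=z^{\tilde\alpha-\alpha}(1-z)^{\tilde l-l}$ and $T$ rational in $z$. By lemma~\ref{lem:link}, the two states lie in the same class.

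On the other hand, take the solution of eq.~(\ref{eq:poly}) with $\deg p_1\le n-1$. By Lagrange interpolation, the coefficient of $z^{n-1}$ in $p_1$ is proportional to
\[
 \sum_{t=1}^n\frac{\tilde P(z_t)}{\sigma(z_t)\dot P(z_t)^2}.
\]
For $\tilde n\le2n-1$, the Gauss--Jacobi quadrature formula~\cite[\S15.3]{szego} says that this sum is proportional to $\int_0^1\tilde P\,z^{2\alpha}(1-z)^{2l-1}dz$. Choose $\tilde n=1$, $2\tilde\alpha+1=c(2\alpha+1)$ and $\tilde l=cl$, where $c>1$ and $2(c-1)l\notin\Z$. Then $\tilde P=cP_1^{(2\alpha,2l-1)}(1-2z)$ and the integral vanishes. Hence $d\le n-1$, although the classes differ. We have obtained the following sharp bound.

\begin{theorem}\label{th:degree}
If $\Psi$ and $\tilde\Psi$ have the same $a$ and belong to different classes, then $d(\Psi,\tilde\Psi)\ge n-1$. For every $\Psi$ with $n\ge2$, equality holds for some $\tilde\Psi$ of another class.
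\end{theorem}

As an application, consider the two highest levels $n$ and $n+1$ of a single GMP. Put $t=n+l$ and $\kappa=Db(b+2)/a^2$. Equations~(\ref{eq:par}) and~(\ref{eq:psi}) give $2\alpha_n=\kappa/t-t$, so that
\[
 (t+1)^2<\kappa\le(t+2)^2 \qquad 2\alpha_n-2\alpha_{n+1}=1+\frac{\kappa}{t(t+1)}.
\]
For $n\ge3$, the last quantity lies strictly between 2 and 3. The two levels are therefore in different classes, and a polynomial raising operator between them has degree at least $n-1$. By theorem~\ref{th:max}, no fixed finite set of differential operators with bounded $K$ can supply ladder operators between all consecutive levels of GMP's with arbitrarily many levels. This agrees with what is known for the related Rosen--Morse potential, whose ladder operators are either nonlocal~\cite{freitas} or of an order growing with $n$~\cite{hussin}.

\section{Concluding remarks}

Theorems~\ref{th:exist} and~\ref{th:max} together identify the satellites of a GMP bound state. All states sharing the three labels~(\ref{eq:labels}) are connected by one unitary Lie algebra, for any real parameters. Above some vibrational level, no differential operator coupling boundedly many states goes further. In particular, $Db^2/a^2$ is conserved by the $so(2,2)$ subalgebra only, whereas $a$ is conserved by all such operators acting on the physical distance $r$. This limits the ladder approach to Franck--Condon factors proposed in~\cite{dqs}: for high levels, relations of the form~(\ref{eq:rel}) exist only between electronic states with equal range parameters.

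The proofs use only the inequalities $\alpha>0$ and $l>1/2$. For a given mapping $z(r)$, the bound states of the hypergeometric Natanzon potentials are the functions~(\ref{eq:psi}) multiplied by the fixed factor $|z/z'|^{1/2}$~\cite{codriansky}. Within this parameter range, the results therefore extend to those families, which include the Rosen--Morse and hyperbolic Kepler problems of~\cite{dq}.

Some points are not settled here. The number $N$ in theorem~\ref{th:max} is not effective. We have not decided whether a realization can be both irreducible and of first order for generic parameters. Finally, the auxiliary scalar product in eq.~(\ref{eq:phys}) is nonlocal, while the local form~(\ref{eq:product}) involves the weight $y\,dr$.

\appendix
\section*{Appendix. Monodromy, Riccati solutions and links}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Throughout this appendix, eq.~(\ref{eq:schr}) is taken at a bound state, so that $\beta=\alpha+l+n$. Its singular points in the complex $r$ plane form the set $(2\pi i/a)\Z$.

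\begin{lemma}\label{lem:mono}
The monodromy around each singular point is not scalar.
\end{lemma}

\noindent\emph{Proof.} The exponents are $l$ and $1-l$, so only the case $2l\in\Z$ needs an argument. A scalar monodromy would then give a solution $z^\alpha\sum_{k\ge0}c_k(1-z)^{1-l+k}$ with $c_0\ne0$. Its coefficients satisfy the hypergeometric recursion
\[
 (k+1)(k+2-2l)\,c_{k+1}=(k+1-n-2l)(k+1+n+2\alpha)\,c_k .
\]
The left-hand side vanishes at $k=2l-2$, and the factor multiplying $c_k$ is nonzero for $0\le k\le2l-2$. Hence $c_{2l-2}=\cdots=c_0=0$, a contradiction. \hfill$\Box$

\begin{lemma}\label{lem:ric}
Let $w=e^{-ar/q}$, where $q$ is a positive integer. Any $p\in\C(w)$ with $p'+p^2=Q$ has at least $qn$ poles at finite points where $w\ne0$ and $w^q\ne1$.
\end{lemma}

\noindent\emph{Proof.} Let $M$ be the number of such poles, and consider the form $p\,dr=-qp\,dw/(aw)$. The equation shows that its residue is $1$ at each of them, and $l$ or $1-l$ at each of the $q$ points where $w^q=1$. At $w=0$ and $w=\infty$, the function $p$ is finite, with squares $a^2\alpha^2$ and $a^2\beta^2$. The residue theorem gives
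\[
 M+\Sigma\pm q\alpha\pm q\beta=0 \qquad q(1-l)\le\Sigma\le ql
\]
with independent signs. With $+q\beta$, the left-hand side would be at least $q(n+1)>0$. The sign is therefore negative, and $M\ge q(\beta-\alpha-l)=qn$. \hfill$\Box$

\begin{lemma}\label{lem:link}
If $(v,T)$ is a link from $\Psi$ to $\tilde\Psi$, then $\tilde a=a$. If moreover the entries of $T$ are rational functions of $w=e^{-ar/q}$ of degree at most $d$, then the two states belong to the same class, and their distance is bounded in terms of $d$.
\end{lemma}

\noindent\emph{Proof.} Since $v^2\det T$ is constant, $v$ changes at most by a sign around any point of the plane. The local monodromies of the two equations are thus conjugate up to sign. By lemma~\ref{lem:mono} the singular sets coincide, so $\tilde a=a$.

Now let $T$ be rational in $w$. Then
\[
 (\tilde\Psi/\Psi)^2=v^2\,(T_{11}+T_{12}\Psi'/\Psi)^2\in\C(w).
\]
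The orders of this function at $w=0,1,\infty$ are $2q(\tilde\alpha-\alpha)$, $2(\tilde l-l)$ and $2q(\beta-\tilde\beta)$, which are therefore integers. They are bounded below in terms of $d$, because $\Psi'/\Psi$ has at most simple poles. The inverse link bounds them above, and the distance is bounded.

It remains to show that $q$ divides $e=2q(\alpha-\tilde\alpha)$. The link sends the second solution $\Psi\int\Psi^{-2}dr$ to $\tilde f=\tilde\Psi\int\Psi^{-2}dr+vT_{12}/\Psi$. This solution is independent of $\tilde\Psi$, so $(\tilde f/\tilde\Psi)'=c\,\tilde\Psi^{-2}$ with $c\ne0$. In terms of $\rho=-vT_{12}\Psi/\tilde\Psi\in\C(w)$, this reads
\begin{equation}
 \rho'-2\,\frac{\Psi'}{\Psi}\,\rho=1-c\,\frac{\Psi^2}{\tilde\Psi^2}. \label{eq:rho}
\end{equation}
The operator on the left preserves each summand of $\C(w)=\bigoplus_{t=0}^{q-1}w^t\C(z)$, and $\Psi^2/\tilde\Psi^2\in w^e\C(z)$.

Suppose that $q$ does not divide $e$. The component $\rho_0\in\C(z)$ of $\rho$ then satisfies
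\begin{equation}
 \rho_0'-2\,\frac{\Psi'}{\Psi}\,\rho_0=1. \label{eq:rho0}
\end{equation}
Since $\rho_0/\Psi$ solves eq.~(\ref{eq:schr}), $\rho_0$ has no pole outside $z=0,1,\infty$. A leading term $z^{-k}$ at $z=0$, with $k>0$, would give $a(k+2\alpha)z^{-k}$ on the left of eq.~(\ref{eq:rho0}). A leading term $r^k$ at $z=1$, with $k\le0$, would give $(k-2l)r^{k-1}$. Both are impossible. So $\rho_0$ is a nonzero polynomial vanishing at $z=1$, of some degree $k\ge1$. Its leading term gives $a(2\beta-k)z^k$, whence $2\beta=k\in\Z$.

If $\rho_e$ is the component of $\rho$ in $w^e\C(z)$, eq.~(\ref{eq:rho}) shows that $-\rho_e\tilde\Psi^2/(c\Psi^2)\in\C(z)$ satisfies eq.~(\ref{eq:rho0}) with $\tilde\Psi$ in place of $\Psi$. So $2\tilde\beta\in\Z$ as well. But then
\[
 e/q=2(\beta-\tilde\beta)-2(l-\tilde l)-2(n-\tilde n)\in\Z
\]
which is a contradiction. \hfill$\Box$

\begin{thebibliography}{99}
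\bibitem{infeld} Infeld L and Hull T E 1951 \emph{Rev. Mod. Phys.} \textbf{23} 21
\bibitem{alhassid} Alhassid Y, G\"ursey F and Iachello F 1986 \emph{Ann. Phys.} \textbf{167} 181
\bibitem{gendenshtein} Gendenshtein L E 1983 \emph{JETP Lett.} \textbf{38} 356
\bibitem{dqs} Del Sol Mesa A, Quesne C and Smirnov Yu F 1998 \emph{J. Phys. A} \textbf{31} 321 (physics/9708004)
\bibitem{deng} Deng Z H and Fan Y P 1957 \emph{Shandong Univ. J.} \textbf{7} 162
\bibitem{dq} Del Sol Mesa A and Quesne C 2000 \emph{J. Phys. A} \textbf{33} 4059 (math-ph/0004027)
\bibitem{codriansky} Codriansky S, Cordero P and Salam\'o S 1999 \emph{J. Phys. A} \textbf{32} 6287; Codriansky S and Salam\'o S 2001 Satellite potentials for hypergeometric Natanzon potentials, quant-ph/0109085
\bibitem{miller} Miller W Jr 1973 \emph{SIAM J. Appl. Math.} \textbf{25} 226
\bibitem{celeghini} Celeghini E, del Olmo M A and Velasco M A 2013 Jacobi polynomials and $SU(2,2)$, arXiv:1307.7380
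\bibitem{petronilho} Petronilho J 2006 \emph{J. Math. Anal. Appl.} \textbf{315} 379
\bibitem{dunkl} Dunkl C F and Xu Y 2014 \emph{Orthogonal Polynomials of Several Variables} 2nd edn (Cambridge: Cambridge University Press)
\bibitem{kolchin} Kolchin E R 1968 \emph{Am. J. Math.} \textbf{90} 1151; van der Put M and Singer M F 2003 \emph{Galois Theory of Linear Differential Equations} (Berlin: Springer)
\bibitem{dries} van den Dries L and Schmidt K 1984 \emph{Invent. Math.} \textbf{76} 77
\bibitem{nelson} Nelson E 1959 \emph{Ann. Math.} \textbf{70} 572
\bibitem{dlmf} Olver F W J \emph{et al} (ed) 2010 \emph{NIST Handbook of Mathematical Functions} (Cambridge: Cambridge University Press)
\bibitem{szego} Szeg\H{o} G 1975 \emph{Orthogonal Polynomials} 4th edn (Providence, RI: American Mathematical Society)
\bibitem{freitas} Freitas F 2018 Construction of the raising operator for Rosen--Morse eigenstates in terms of the Weyl fractional integral, arXiv:1802.06617
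\bibitem{hussin} Garneau-Desroches S and Hussin V 2021 Ladder operators and coherent states for the Rosen--Morse system and its rational extensions, arXiv:2106.14119
\end{thebibliography}

\end{document}
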